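\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Pr{\mathbb P}
\def\Esp{\mathbb E}
\def\Zset{\mathbb Z}
\def\Rset{\mathbb R}
\def\Vset{\mathcal X}
\def\mcf{\mathcal F}
\def\mck{\mathcal K}

\title[Traps of reinforced non-backtracking walks]{Traps of vertex reinforced non-backtracking random walks on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the sets on which a strongly vertex reinforced non-backtracking random walk can localize in a general graph. Le Goff and Raimond conjectured a list of these sets for the weights $W(k)=(1+k)^\alpha$, $\alpha>3$. We disprove their conjecture for every such $\alpha$, and enlarge the list to all induced cycles and all induced dumbbells. For increasing log-convex weights, we prove that the enlarged list is exact on every graph if and only if $\sum_k (W(k)/W(k+1))^D=\infty$ for all $D$. This determines the almost sure localization of exponentially reinforced walks on finite graphs and on $\Zset^d$. For polynomial weights multiplied by a constant at each vertex, no such list exists, whatever the value of $\alpha$: every finite graph is a minor of a trap, and the occupation measure can follow a prescribed flow and need not converge.
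\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to find the sets on which a strongly reinforced non-backtracking walk can be trapped in an arbitrary graph. The second is to find out how the answer depends on the reinforcement.

These walks were introduced by L.~C.~Le Goff and O.~Raimond \cite{LGR} as a model of trail formation by ants. A walker attracted by its own pheromone tends to end up oscillating between a few neighboring sites. If it may not turn back, it can instead settle on a cycle and run along it forever.

Let $G$ be a connected, locally finite, simple graph with vertex set $\Vset$, all of whose degrees are at least $2$. Fix a reinforcement function $W:\mathbb N\to(0,\infty)$ and \textit{site factors} $a:\Vset\to(0,\infty)$. The \textit{vertex reinforced non-backtracking random walk} (VRNBW) starts from a given vertex $X_0$ and evolves according to
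\begin{equation}\label{eq:def}
\Pr(X_{n+1}=y\,|\,X_0,\dots,X_n)=\frac{a(y)W(Z_n(y))}{\sum_{z\sim X_n,\,z\ne X_{n-1}}a(z)W(Z_n(z))}\,\mathbf 1_{y\sim X_n}\mathbf 1_{y\ne X_{n-1}},
\end{equation}
where $Z_n(y)$ is the number of visits to $y$ at times $1,\dots,n$. No neighbor is forbidden at the first step. The model of \cite{LGR} is the \textit{homogeneous} one, $a\equiv1$. Let $S$ be the set of vertices visited infinitely often. A non-empty finite set $A$ is a \textit{trap} if $\Pr(S=A)>0$.

Without the non-backtracking constraint, much is known about strong reinforcement. M.~Bena\"im, O.~Raimond and B.~Schapira \cite{BRS} treated polynomial weights on complete graphs, and proved that the range is finite on graphs of bounded degree when $\sum_k1/W(k)<\infty$. C.~Cotar and D.~Thacker \cite{CT} proved localization on two vertices for a large class of weights. For a walk with exponential reinforcement on oriented edges, D.~Erhard, T.~Franco and G.~Reis \cite{EFR} proved almost sure trapping in a circuit, on finite graphs that are not trees and on $\Zset^d$, $d\ge2$.

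For VRNBWs, the only almost sure results we know of concern complete graphs and $W(k)=(1+k)^\alpha$. In that case $S$ is a.s.\ a triangle when $\alpha>3$ (see \cite{LGR}, and \cite{RT} for a correction to one step of the proof). M.~Holmes and V.~Kleptsyn observed that, in other graphs, two cycles joined by a path may form a trap (see the introduction of \cite{LGR}). This led to Conjecture~1.3 of \cite{LGR}. It states that for the homogeneous walk on a finite graph with $\alpha>3$, a.s.\ $S$ is either an induced cycle, or the union of two induced cycles with no edge between them and of a path of length at least $2$ joining them.

\smallskip
We call \textit{dumbbell} a graph made of two disjoint cycles and of a path of length $L\ge1$ from one to the other, meeting them only at its ends. A set of vertices is an \textit{induced cycle} or an \textit{induced dumbbell} if the subgraph it induces is a cycle or a dumbbell. Our first result shows that the conjectured list misses the case $L=1$.

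\begin{theorem}\label{th:false}
Let $a\equiv1$ and $W(k)=(1+k)^\alpha$ with $\alpha>2$. Then every induced dumbbell is a trap. In particular, for every $\alpha>3$, the conjecture of Le Goff and Raimond fails on the graph made of two triangles joined by an edge.
\end{theorem}

The natural question is then whether induced cycles and induced dumbbells are the only traps. Our main result answers it for all increasing log-convex weights.

\begin{theorem}\label{th:main}
Suppose that $r(k):=W(k+1)/W(k)$ is non-decreasing and that $r(0)>1$.
\begin{enumerate}
\item Assume that
\begin{equation}\label{eq:H}
\sum_{k\ge0}r(k)^{-D}=\infty\quad\text{for all }D\ge1.
\end{equation}
Then, for every $G$ and every $a$, the traps are exactly the induced cycles and the induced dumbbells. If $G$ is finite, or if $G=\Zset^d$ with $d\ge2$ and $a\equiv1$, then a.s.\ $S$ is one of these sets.
\item Assume that \eqref{eq:H} fails. Then for all $d\ge2$ and $k\ge2$, the homogeneous walk on $\Zset^d$ has a trap containing $k$ disjoint cycles.
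\end{enumerate}
\end{theorem}

Condition \eqref{eq:H} holds for $W(k)=\lambda^k$ with any $\lambda>1$. For these weights, the walk on a finite graph a.s.\ ends up running along a cycle if and only if the graph has no induced dumbbell. The condition fails for $W(k)=((k+1)!)^\varepsilon$ with any $\varepsilon>0$. So a stronger reinforcement can produce more complicated traps.

\smallskip
We now return to $W(k)=(1+k)^\alpha$. Site factors have no effect on the traps in Theorem~\ref{th:main}-(1). For polynomial weights, a small change in the amount of pheromone laid at a few vertices creates new ones.

\begin{proposition}\label{prop:small}
For every $k\ge2$ there is a finite set $E\subset\Zset^2$ with the following property. Let $\theta\in(1,2)$, and give a vertex visited $j$ times the weight $(\theta(1+j))^\alpha$ if it is in $E$, and $(1+j)^\alpha$ otherwise. Then for all large enough $\alpha$, the walk on $\Zset^2$ has a trap containing $k$ disjoint cycles.
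\end{proposition}

With arbitrary site factors much more can happen, for every $\alpha$. On a finite graph, set $v_n=(1+Z_n)/(n+|\Vset|)$. Let $\Delta_d$ be the simplex of probability vectors in $\Rset^d$, $d\ge2$. Let $F$ be a Lipschitz vector field on the affine hull of $\Delta_d$, which vanishes outside $\Delta_d$ and satisfies $u+F(u)\in\Delta_d$ for $u\in\Delta_d$. Every Lipschitz field with compact support in the interior of $\Delta_d$ has these properties after multiplication by a small constant. Denote by $\Phi$ the flow of $F$.

\begin{theorem}\label{th:univ}
Let $W(k)=(1+k)^\alpha$ with $\alpha>0$, and let $u_*\in\Delta_d$, $T>1$ and $\varepsilon>0$. There are a finite graph $G$, site factors $a$, a partition $\Vset=\Vset_1\cup\dots\cup\Vset_d$ and an integer $n_0$ such that, with $u_n=(v_n(\Vset_i))_{i\le d}$, the following event has positive probability:
\begin{enumerate}
\item $\liminf_n v_n(x)>0$ for all $x\in\Vset$;
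\item $\|u_{n_0}-u_*\|\le\varepsilon$, and $\|u_m-\Phi_{\log(m/n)}(u_n)\|\le\varepsilon$ whenever $n_0\le n\le m\le Tn$.
\end{enumerate}
Moreover, $G$ has the complete graph on $d$ vertices as a minor.
\end{theorem}

\begin{corollary}\label{cor:univ}
Let $W(k)=(1+k)^\alpha$ with $\alpha>0$. Every finite graph is a minor of the subgraph induced by a trap, for some finite $G$ and some $a$. There are also a finite $G$ and factors $a$ for which $v_n$ fails to converge with positive probability.
\end{corollary}

Site factors amount to the symmetric interaction matrix $a(x)a(y)\mathbf 1_{x\sim y}$. When U-turns are allowed, symmetry provides a Lyapunov function for the limiting differential equation (see \cite{Pem,BRS}), and Bena\"im's example of non-convergence \cite{Ben} uses a non-symmetric matrix. The analysis of complete graphs in \cite{LGR} also rests on a Lyapunov function. Theorem~\ref{th:univ} shows that, on general graphs, the non-backtracking constraint destroys this gradient-like behavior.

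One case is not settled here. For $a\equiv1$ and $W(k)=(1+k)^\alpha$ with $\alpha>3$, we do not know whether there are traps other than induced cycles and induced dumbbells. By Proposition~\ref{prop:small}, a proof that there are none would have to use that all vertices are reinforced in the same way.

\smallskip
Section~\ref{sec:not} fixes the notations and Section~\ref{sec:gen} contains two general lemmas. Theorem~\ref{th:false} is proved in Section~\ref{sec:dumb}. Theorem~\ref{th:main} is proved in Section~\ref{sec:log}. The main step shows that in any other candidate trap, for each large $m$, there is a chance that some vertex is abandoned after about $m$ visits, and that under \eqref{eq:H} these chances have an infinite sum. The remaining results are proved in Section~\ref{sec:poly}, where we build a graph on which the walk samples its own weights by crossing edges against the usual direction of traffic.

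\section{Notations}\label{sec:not}

From now on we allow arbitrary initial values $Z_0(x)\in\mathbb N$, so that $Z_n(x)=Z_0(x)+\sum_{k=1}^n\mathbf 1_{X_k=x}$. We call $Z_n(x)$ the \textit{count} of $x$ and $w_n(x)=a(x)W(Z_n(x))$ its \textit{weight}. Set $\mcf_n=\sigma(X_0,\dots,X_n)$ and $E_n=(X_{n-1},X_n)$. The neighbors of $X_n$ other than $X_{n-1}$ are said to be \textit{allowed}. Every finite non-backtracking path from $X_0$ is followed with positive probability.

A \textit{core} is a non-empty finite set $A\subset\Vset$ in which every vertex has at least two neighbors in $A$. A \textit{door} of $A$ is a vertex outside $A$ with a neighbor in $A$. A \textit{rival} of $A$ is a vertex $x\in A$ such that $x\sim y\sim z$ for some $y\in A$ and some door $z$. The rivals are the vertices of $A$ that can compete with a door in \eqref{eq:def}.

If $S$ is finite and non-empty, the walk eventually stays in $S$, because $G$ is locally finite. Hence every trap is a connected core.

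We write $\Delta_\Vset$ for the simplex of probability measures on a finite set $\Vset$, and $\|\cdot\|$ for the $\ell^1$ norm. The interior $\mathring\mck$ of a subset $\mck$ of a simplex, and its neighborhoods, are taken in the affine hull of the simplex. A finite Markov matrix is \textit{indecomposable} if some state is accessible from all states. It then has a unique invariant probability measure, which is a continuous function on the set of indecomposable matrices.

\section{Two general lemmas}\label{sec:gen}

\subsection{Restriction to a core}

Let $A$ be a core and fix a history up to time $n$ with $X_n\in A$. Let $\Pr^A_n$ be the law of the walk that continues this history according to \eqref{eq:def}, but chooses only among the allowed vertices in $A$.

\begin{lemma}\label{lem:restr}
Let $K$ be the total weight of the doors of $A$ at time $n$, and set
\[
p=\prod_{x\text{ rival of }A}\ \prod_{k\ge Z_n(x)}\Big(1+\frac{K}{a(x)W(k)}\Big)^{-1}.
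\]
Then for every event $\Gamma$,
\[
p\,\Pr_n^A(\Gamma)\le\Pr\big(\Gamma\cap\{X_t\in A\ \forall t\ge n\}\,\big|\,\mcf_n\big)\le\Pr_n^A(\Gamma).
\]
Moreover, $p>0$ if $\sum_k1/W(k)<\infty$.
\end{lemma}

\begin{proof}
Along a path in $A$ the weights of the doors do not change. The ratio of the probabilities of the step from $X_t$ to $X_{t+1}$ under $\Pr$ and under $\Pr_n^A$ is $(1+K_t/S_t)^{-1}$. Here $K_t\le K$ is the total weight of the allowed doors, and $S_t\ge w_t(X_{t+1})$ is that of the allowed vertices of $A$. If $K_t>0$, then $X_{t+1}$ is a rival. Each pair $(x,k)$ equals $(X_{t+1},Z_t(X_{t+1}))$ for at most one $t$. So the product of the ratios decreases to a limit in $[p,1]$. This limit is the density, with respect to $\Pr_n^A$, of the conditional law restricted to paths staying in $A$.
\end{proof}

\subsection{Invariant convex sets}

In this subsection $G$ is finite and $W(k)=(1+k)^\alpha$. Set $N=\sum_x(1+Z_0(x))$ and $v_n=(1+Z_n)/(n+N)$. For $v\in\mathring\Delta_\Vset$, define a Markov matrix on oriented edges by
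\[
P(v)\big((x,y),(y,z)\big)=\frac{a(z)v(z)^\alpha}{\sum_{z'\sim y,\,z'\ne x}a(z')v(z')^\alpha},\qquad z\sim y,\ z\neq x.
\]
The conditional law of $E_{n+1}$ given $\mcf_n$ is $P(v_n)(E_n,\cdot)$. Suppose that $P(v)$ is indecomposable, a property which depends only on $G$. Let $\pi(v)\in\Delta_\Vset$ be the law of the endpoint of an edge distributed according to the invariant measure of $P(v)$.

The next lemma is a variant of standard results on stochastic approximation. We use the Poisson equation as in \cite{Ben} and \cite[Section~3]{LGR}.

\begin{lemma}\label{lem:convex}
Let $\mck\subset\mathring\Delta_\Vset$ be compact and convex, with $\pi(\mck)\subset\mathring\mck$. Let $v^\circ\in\mck$ and $\eta>0$. For every large enough $n_0$, with positive probability, $\|v_{n_0}-\pi(v^\circ)\|\le\eta$ and, for all $n\ge n_0$, we have $v_n\in\mck$ and
\begin{equation}\label{eq:sa}
\Big\|Z_n-Z_{n_0}-\sum_{k=n_0}^{n-1}\pi(v_k)\Big\|\le n^{2/3}.
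\end{equation}
\end{lemma}

\begin{proof}
Decreasing $\eta$, we may assume that the closed $2\eta$-neighborhood of the convex hull of $\pi(\mck)$ lies in $\mck$. By the ergodic theorem for $P(v^\circ)$, for every large $n_0$ there is a non-backtracking path of length $n_0$ from $X_0$ for which $\|v_{n_0}-\pi(v^\circ)\|\le\eta$. Condition on this path, and let $\tau$ be the first $n\ge n_0$ such that $v_n\notin\mck$.

Let $h_v$ be the $\Rset^\Vset$-valued function on oriented edges which has mean zero under the invariant measure and solves
\[
(h_v-P(v)h_v)(x,y)=\delta_y-\pi(v).
\]
It is smooth in $v$. Hence $h_v$ and $g_v:=P(v)h_v$ are bounded and Lipschitz in $v\in\mck$. For $n_0\le k<\tau$,
\[
\delta_{X_{k+1}}-\pi(v_k)=\big[h_{v_k}(E_{k+1})-g_{v_k}(E_k)\big]+\big[g_{v_k}(E_k)-g_{v_k}(E_{k+1})\big].
\]
The first bracket is a bounded martingale difference. Since $\|v_{k+1}-v_k\|\le2/k$, the sum of the second brackets over $n_0\le k<n\wedge\tau$ is $O(\log n)$. By Azuma's inequality, the probability that $n\le\tau$ and \eqref{eq:sa} fails at time $n$ is at most $C\exp(-cn^{1/3})$, with $c,C>0$ independent of $n_0$. So for $n_0$ large, with probability at least $1/2$, \eqref{eq:sa} holds for all integers $n\in[n_0,\tau]$.

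For these $n$, the measure $v_n$ is within $n^{-1/3}\le\eta$ of a convex combination of $v_{n_0}$ and of points of $\pi(\mck)$. Thus $v_n\in\mck$, which forces $\tau=\infty$.
\end{proof}

\section{Cycles and dumbbells}\label{sec:dumb}

When $\sum_k1/W(k)<\infty$, Lemma~\ref{lem:restr} shows that every induced cycle is a trap, as in \cite[Proposition~1.1]{LGR}.

\begin{proposition}\label{prop:dumb}
Every induced dumbbell is a trap in each of the following cases:
\begin{enumerate}[(i)]
\item $a\equiv1$ and $W(k)=(1+k)^\alpha$ with $\alpha>2$;
\item $a$ is arbitrary and $\inf_kW(k+1)/W(k)>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be an induced dumbbell with cycles $C_1$ and $C_2$. Let $x_i\in C_i$ be the ends of its path, and $x_i'$ the neighbor of $x_i$ on the path. Condition on a history with $E_n=(x_1',x_1)$, and let $b$ be the largest count in $A$ at time $n$. By Lemma~\ref{lem:restr}, it suffices to show that $\Pr_n^A(S=A)>0$.

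Under $\Pr_n^A$ the walk moves in rounds. In round $j$ it makes $N_{1,j}\ge1$ laps of $C_1$, crosses the path, makes $N_{2,j}\ge1$ laps of $C_2$, and crosses back. A complete round visits $x_i'$ at least twice. This is clear if $L\ge2$. If $L=1$, then $x_i'=x_{3-i}$ is visited once on arrival at $C_{3-i}$ and once at the end of each lap of that cycle.

Consider the end of a lap of $C_i$ in round $j$. Suppose that at most $cj$ laps of $C_i$ have been made since time $n$, where $c\in(1,2)$. The odds of starting another lap, against moving to $x_i'$, are then at most
\begin{equation}\label{eq:odds}
\frac{\max_Aa}{\min_Aa}\cdot\frac{W(b+\lfloor cj\rfloor)}{W(2j-2)}.
\end{equation}
As $j\to\infty$, this tends to $(c/2)^\alpha$ in case (i) and to $0$ in case (ii). When $\alpha>2$, we have $(c/2)^\alpha<c-1$ for $c$ slightly smaller than $2$. So in both cases there are $c\in(1,2)$, $q\in(0,c-1)$ and $j_0$ such that \eqref{eq:odds} is at most $q$ for $j>j_0$.

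Condition further on $N_{i,j}=1$ for $i=1,2$ and $j\le j_0$. Generate the later decisions with independent uniform variables $U_{i,j,l}$: a new lap follows the $l$-th lap of $C_i$ in round $j$ when $U_{i,j,l}$ is smaller than the probability of doing so. Let $Y_{i,j}$ be the first $l\ge1$ with $U_{i,j,l}\ge q/(1+q)$. These variables are i.i.d.\ with mean $1+q<c$. Hence, with positive probability,
\[
j_0+\sum_{j_0<l\le j}Y_{i,l}\le cj\qquad\text{for all }j>j_0\text{ and }i=1,2.
\]
On this event, induction on the laps shows that \eqref{eq:odds} always applies and that $N_{i,j}\le Y_{i,j}$. All rounds are then finite, and $S=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}]
The first assertion is case (i) above. In the graph made of two triangles joined by an edge, all six vertices are thus visited infinitely often with positive probability. The only cycles of this graph are the two triangles, and there is an edge between them. So this set is not in the conjectured list.
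\end{proof}

\section{Log-convex reinforcement}\label{sec:log}

In this section $r(k)=W(k+1)/W(k)$ is non-decreasing and $r(0)>1$.

\subsection{Finite range on $\Zset^d$}

The argument below is classical for strongly reinforced walks.

\begin{lemma}\label{lem:range}
The homogeneous walk on $\Zset^d$, $d\ge2$, with $Z_0=0$, a.s.\ has finite range.
\end{lemma}

\begin{proof}
Take $X_0=0$, and let $\tau_R$ be the first time at which $|X_n|_\infty=R$, for $R\ge1$. On $\{\tau_R<\infty\}$ set $x=X_{\tau_R}$, and assume by symmetry that $x_1=R$. The walk came from $x-e_1$, and $x$ is the only visited vertex with first coordinate at least $R$. With probability $1/(2d-1)$ the next step is to $x+e_1$. The walk is then in the core $x+e_1+\{0,e_1,e_2,e_1+e_2\}$, whose doors have count at most $1$. By Lemma~\ref{lem:restr}, it stays there forever with probability bounded away from $0$. Hence $\Pr(\tau_{R+3}<\infty)\le(1-c)\Pr(\tau_R<\infty)$, with $c>0$ independent of $R$.
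\end{proof}

\subsection{Absence of other traps}

\begin{proposition}\label{prop:kill}
Assume \eqref{eq:H}. Let $H$ be a finite connected graph with degrees at least $2$, which is neither a cycle nor a dumbbell. Consider the VRNBW on $H$, with any site factors and any initial counts, started from any oriented edge. Then the event $\Gamma$ that all vertices of $H$ are visited infinitely often has probability $0$.
\end{proposition}

The rest of this subsection is the proof. Below, $m$ is a large integer. The letter $D$ denotes a positive integer which may increase from line to line. It depends on $H$, $a$, $W$ and the initial counts, but not on $m$ or on the history of the walk. A conditional probability is called \textit{substantial} if it is at least $r(m+D)^{-D}$. Since $r$ is non-decreasing and $r(0)>1$, positive constants are substantial, and so are products of a bounded number of substantial probabilities.

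Call a step to an allowed vertex $y$ \textit{cheap} in each of the following two situations:
\begin{itemize}
\item no allowed vertex has a larger count than $y$;
\item $y$ has count at least $m$, and the other allowed vertices have count at most $m+D$.
\end{itemize}
Since $W(m+D)/W(m)\le r(m+D)^D$, a cheap step has substantial probability.

\begin{lemma}\label{lem:stay}
Suppose that the walk is in a core $A$ of $H$.
\begin{enumerate}[(i)]
\item If all doors have count at most $m+D$ and all rivals have count at least $m$, then the probability of staying in $A$ forever is substantial.
\item If the count of every door is at most that of every rival, then this probability is at least a constant $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be an upper bound for the counts of the doors. In Lemma~\ref{lem:restr}, we have $K/(a(x)W(k))\le CW(j)/W(k)$ for a constant $C$. For $k\ge j$ this is at most $Cr(0)^{-(k-j)}$. So the product of the factors with $k\ge j$ is at least some $c_0>0$, which gives (ii). For (i), take $j=m+D$. Each rival has at most $D$ other factors, and each of them is at least $(1+Cr(m+D)^D)^{-1}$.
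\end{proof}

\begin{lemma}\label{lem:offset}
If $x$ has degree $2$ and $y\sim x$, then $Z_n(x)\le Z_n(y)+D$ for all $n$.
\end{lemma}

\begin{proof}
Every visit to $x$ at a time in $[1,n-1]$ is immediately preceded or followed by a visit to $y$. Two visits to $x$ cannot be next to the same visit to $y$, because the walk does not backtrack.
\end{proof}

A \textit{branch vertex} is a vertex of degree at least $3$. An \textit{arc} is a connected component of the set of vertices of degree $2$. As $H$ is not a cycle, an arc is a path, attached to branch vertices by exactly two edges. A \textit{petal} is a cycle in which one vertex, the \textit{base}, has degree $3$ and all the others, the \textit{inner} vertices, have degree $2$. Distinct petals are disjoint. Let $U$ be the set of vertices that are not inner vertices of petals. It contains all branch vertices. Each arc is either contained in $U$ or is the set of inner vertices of a petal. Set
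\[
T_m=\inf\big\{n:\ Z_n(x)\ge m\text{ for all }x\in U\big\}.
\]

\begin{lemma}\label{lem:key}
There is $D$ with the following property. Let $F_m$ be the event that $\lim_nZ_n(y)\in[m,m+D]$ for some vertex $y$. Then for $m$ large, on $\{T_m<\infty\}$,
\[
\Pr(F_m\,|\,\mcf_{T_m})\ge r(m+D)^{-D}\qquad\text{or}\qquad\Pr(\Gamma\,|\,\mcf_{T_m})\le1-c_0.
\]
\end{lemma}

\begin{proof}
Fix the history up to time $T_m$. For $m$ larger than all initial counts, the vertex $x=X_{T_m}$ belongs to $U$ and has count exactly $m$.

\smallskip\noindent\textbf{Step 1: the set to be abandoned.} Define $B$ as follows.
\begin{enumerate}[(a)]
\item If $x$ belongs to or is adjacent to an arc contained in $U$, let $B$ be such an arc.
\item Otherwise, if $x$ is the base of a petal, let $B$ be this petal, including $x$.
\item Otherwise, let $B=\{x\}$.
\end{enumerate}
The set $B$ meets $U$. By Lemma~\ref{lem:offset}, all its vertices have count at most $m+D$.

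Every vertex outside $B$ and adjacent to $B$ is a branch vertex with at least two neighbors outside $B$. Indeed, in case (a) the arc is attached either to two distinct branch vertices or twice to the same one. In the latter situation that vertex has degree at least $4$, since $B\subset U$. In cases (b) and (c), $x$ is a branch vertex and is the only vertex of $B$ with neighbors outside $B$. None of these neighbors has degree $2$. It follows that each connected component of $H\setminus B$ is a core. Its doors lie in $B\cap U$.

Call such a component \textit{good} if all its rivals have count at least $m$ at time $T_m$, and \textit{bad} otherwise. In a bad component, a rival with count less than $m$ is an inner vertex of a petal. It is adjacent to a branch vertex of the component which has a neighbor in $B$. That branch vertex must be the base of the petal, and the petal is disjoint from $B$. Hence a bad component is a petal, joined to $B$ by a single edge at its base. By Lemma~\ref{lem:offset}, its inner vertices have count at most $m+D$.

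\smallskip\noindent\textbf{Step 2: leaving a petal.} Suppose that the walk is at the base of a bad component, or at $x$ in case (b). It can leave the petal by a bounded number of cheap steps. If it has just arrived from outside the petal, it first makes one lap, starting with an inner neighbor of maximal count. It then steps from the base to the neighbor outside the petal. This last step is cheap, because that neighbor belongs to $U$ and the inner vertices have count at most $m+D$.

\smallskip\noindent\textbf{Step 3: reaching a good component.} We show that either $\Pr(\Gamma\,|\,\mcf_{T_m})\le1-c_0$, or a bounded number of cheap steps leads the walk to a good component.

In case (a), if $x\in B$, forced steps take the walk out of $B$. If the walk is then in a bad component, it is at its base. It leaves by Step~2 and crosses $B$ to the other end, which lies in another component. This component is good, since otherwise $H$ would be a dumbbell.

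In case (b), the walk leaves $B$ by Step~2. The component it enters is good, since otherwise $H$ would be a dumbbell with $L=1$.

In case (c), let $z_1$ and $z_2$ be two neighbors of $x$ whose counts are at least those of all its other neighbors. Suppose first that both lie in bad components. These are two distinct petals, and together with $x$ they form a core. Its rivals are $z_1$ and $z_2$, and its doors are the other neighbors of $x$, of which there is at least one. Lemma~\ref{lem:stay}-(ii) gives $\Pr(\Gamma\,|\,\mcf_{T_m})\le1-c_0$.

Suppose now that one of the two, say $z_1$, lies in a good component. At most one neighbor of $x$ is forbidden, so there is a cheap step to $z_1$ or to $z_2$. We are done unless this step is to $z_2$ and $z_2$ lies in a bad component. In that situation the walk returns to $x$ by Step~2. Now $z_2$ is forbidden and the counts of the other neighbors of $x$ have not changed, so the step to $z_1$ is cheap.

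\smallskip\noindent\textbf{Step 4: staying there.} The steps just described are taken with substantial probability. After them, the counts in $B$ are still at most $m+D$. By Lemma~\ref{lem:stay}-(i), the walk then stays in the good component forever with substantial probability. If it does, every vertex of $B\cap U$ has its final count in $[m,m+D]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
On $\Gamma$, the times $T_m$ are finite and tend to infinity. By L\'evy's zero-one law, $\Pr(\Gamma\,|\,\mcf_{T_m})\to1$ a.s.\ on $\Gamma$. So for $m$ large, the event that $T_m<\infty$ and $\Pr(\Gamma\,|\,\mcf_{T_m})>1-c_0$ has probability at least $\Pr(\Gamma)/2$. Lemma~\ref{lem:key} then gives
\[
\Pr(F_m)\ge\tfrac12\,\Pr(\Gamma)\,r(m+D)^{-D}.
\]
On the other hand, the final count of a vertex lies in $[m,m+D]$ for at most $D+1$ values of $m$. Hence $\sum_m\Pr(F_m)\le(D+1)|H|$. By \eqref{eq:H}, $\Pr(\Gamma)=0$.
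\end{proof}

\subsection{Chains of cycles}\label{sec:chain}

Fix $k\ge2$. For $1\le i\le k$, let $Q_i\subset\Zset^2$ be the boundary of the square $[6i,6i+4]\times[-2,2]$. Let $A_k$ be the union of the $Q_i$ and of the points $(6i+5,0)$, $1\le i<k$, which we call \textit{links}. In the subgraph induced by $A_k$, the branch vertices are the points $(6i+4,0)$ and $(6i+6,0)$, $1\le i<k$. Each of them has three neighbors: a link, an \textit{exit} and an \textit{entrance}. The exits are the points $(6i+4,-1)$ and $(6i+6,1)$, and the entrances are the points $(6i+4,1)$ and $(6i+6,-1)$.

Consider the following rule for a non-backtracking path in $A_k$: at a branch vertex, go to the link if it is allowed, and to the exit otherwise. Every path obeying this rule crosses a link. From then on it repeats the \textit{tour}, the closed path which goes clockwise around the outside of $A_k$. The tour visits links and branch vertices twice, and all other vertices of $A_k$ once.

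\begin{proposition}\label{prop:chain}
If $\sum_jr(j)^{-D}<\infty$ for some integer $D$, then $A_k$ is a trap for the homogeneous walk on $\Zset^d\supset\Zset^2$.
\end{proposition}

\begin{proof}
Fix a non-backtracking path from $X_0$ which ends with a complete tour, and let $b$ be the largest count in $A_k$ at its end. Each exit lies on a unit square at a corner of some $Q_i$. The tour follows two sides of this unit square, which contains no entrance. Insert into the path $M=b+D+1$ clockwise turns around each of these unit squares. The new path is non-backtracking. Condition on it, and let $n$ be its length.

Suppose that the walk keeps repeating the tour. During the $j$-th tour after time $n$, entrances have count at most $b+j$, exits have count in $[M+j-1,M+b+j]$, and links have count at least $2j-2$. Under $\Pr_n^{A_k}$, the conditional probability of a first deviation during this tour is thus less than $1$, and at most
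\[
2k\left(\frac{W(b+j)}{W(b+j+D)}+\frac{W(M+b+j)}{W(2j-2)}\right).
\]
The first ratio is at most $r(j)^{-D}$, and the second decays at least geometrically. These bounds are summable, so with positive $\Pr_n^{A_k}$-probability there is no deviation. We conclude with Lemma~\ref{lem:restr}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Part (2) is Proposition~\ref{prop:chain}. For part (1), induced cycles and induced dumbbells are traps by Section~\ref{sec:dumb}. Let $A$ be any other connected core. On $\{S=A\}$, the walk stays in $A$ from some time on. For every $n\ge1$ and every history with $X_{n-1},X_n\in A$, Proposition~\ref{prop:kill} applied to the subgraph induced by $A$ gives $\Pr_n^A(S=A)=0$. The upper bound of Lemma~\ref{lem:restr} yields $\Pr(S=A)=0$.

Finally, there are only countably many finite sets, and the range is a.s.\ finite on a finite graph and, by Lemma~\ref{lem:range}, on $\Zset^d$. This gives the last assertion of (1).\qed

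\section{Polynomial reinforcement with site factors}\label{sec:poly}

In this section $W(k)=(1+k)^\alpha$.

\subsection{Proof of Proposition~\ref{prop:small}}

Let $E$ be the set of exits of $A_k$, so that $a=\theta^\alpha$ on $E$ and $a=1$ elsewhere. By Lemma~\ref{lem:restr}, it suffices to consider the walk on the subgraph induced by $A_k$, with arbitrary initial counts. Let $v^*$ be the occupation measure of the tour. Since $1<\theta<2$, there is a closed ball $\mck\subset\mathring\Delta_{A_k}$ centered at $v^*$ on which, at every branch vertex,
\[
v(\text{link})>\theta\,v(\text{exit})>v(\text{entrance}).
\]
As $\alpha\to\infty$, $P(v)$ converges uniformly on $\mck$ to the matrix of the deterministic rule of Section~\ref{sec:chain}. This matrix is indecomposable, hence so is $P(v)$, and $\pi(v)\to v^*$ uniformly on $\mck$. For $\alpha$ large, Lemma~\ref{lem:convex} shows that $S=A_k$ with positive probability.\qed

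\subsection{The graph of Theorem~\ref{th:univ}}

The graph consists of $d$ long cycles, called rings, and of a decision tree. The walk spends nearly all its time running forward along the rings. Occasionally it leaves its ring and goes down the tree. Each decision there takes it backward through one edge of a ring, and so gives a sample from the weights of the rings while hardly changing them. The samples determine the law of the next ring. Simulating a function of unknown probabilities in this way, through Bernstein polynomials, is an idea familiar from Bernoulli factories \cite{KO}.

Fix an integer $J\ge1$, and consider the words $\omega$ of length $|\omega|\le J+1$ on the alphabet $\{1,\dots,d\}$. Let $I_i$ consist of the non-empty words ending with $i$ and of one extra symbol $*_i$. For $\beta\in I_i$, take a path on four new vertices $y_\beta,s_\beta,t_\beta,z_\beta$, in this order. Order $I_i$ cyclically, and join each $z_\beta$ to the vertex $y_{\beta'}$ of the next index $\beta'$. This gives the ring $R_i$, together with its forward direction. All rings have the same length $\ell$.

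Add a vertex $c_\omega$ for each word, including the empty word $\emptyset$, and vertices $e_1,\dots,e_d$. For each letter $i$, add the following edges:
\begin{itemize}
\item $\{c_\omega,t_{\omega i}\}$ and $\{s_{\omega i},c_{\omega i}\}$, for $|\omega|\le J$;
\item $\{c_{\omega i},y_{*_i}\}$, for $|\omega|=J$;
\item $\{y_{*_i},t_{*_i}\}$, $\{s_{*_i},e_i\}$ and $\{e_i,c_\emptyset\}$.
\end{itemize}
The resulting graph $G$ is simple and connected, with degrees at least $2$. Each of $c_1,\dots,c_d$ is adjacent to every ring, so contracting the sets $R_i\cup\{c_i\}$ gives a complete graph on $d$ vertices as a minor. Choose any partition of $\Vset$ with $\Vset_i\supset R_i$, and write $\bar v=(v(\Vset_i))_{i\le d}$.

The site factors depend on a large number $K$ and on positive numbers $b_\beta$:
\[
a(y_\beta)=1,\quad a(c_\omega)=a(e_i)=K,\quad a(z_\beta)=K^2,\quad a(s_\beta)=K^3,\quad a(t_\beta)=b_\beta K^3.
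\]
We take $b_\omega=1$ for $1\le|\omega|\le J$, and $b_{*_i}=\delta$ for all $i$. The values of $J$, of $b_\omega$ for $|\omega|=J+1$, of $\delta$ and of $K$ are chosen in Section~\ref{sec:param}.

\subsection{The limiting chain and its invariant measure}

As $K\to\infty$, $P(v)$ converges to a matrix $P_\infty(v)$, uniformly on compact subsets of $\mathring\Delta_\Vset$. The limiting chain chooses only among the allowed vertices with the highest power of $K$. In particular, on reaching one of $s_\beta,t_\beta$ from a third vertex, it goes to the other. After crossing from $s_\beta$ to $t_\beta$, it goes to $z_\beta$. After crossing from $t_\beta$ to $s_\beta$, it goes to $c_\beta$ if $\beta$ is a word, and to $e_i$ if $\beta=*_i$. So, after arriving at $c_\emptyset$ from any $e_j$, it makes the following excursion.
\begin{enumerate}
\item From $c_\omega$ with $|\omega|\le J$, it picks a letter $i$ with probability proportional to $b_{\omega i}v(t_{\omega i})^\alpha$, and goes through $t_{\omega i}$ and $s_{\omega i}$ to $c_{\omega i}$.
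\item Once it has picked $J+1$ letters, it goes to $y_{*_i}$, where $i$ is the last letter. Denote by $q_i(v)$ the probability that this letter is $i$.
\item At each visit to $y_{*_i}$, it either makes a forward lap of $R_i$, or goes through $t_{*_i}$, $s_{*_i}$ and $e_i$ back to $c_\emptyset$. The odds of a lap are $\rho_i(v)/\delta$, where $\rho_i(v)=(v(s_{*_i})/v(t_{*_i}))^\alpha$. The mean number of laps is therefore $\rho_i(v)/\delta$.
\end{enumerate}

\begin{lemma}\label{lem:limit}
The matrices $P_\infty(v)$ and $P(v)$ are indecomposable. The law of the endpoint of an edge under the invariant measure of $P_\infty(v)$ is
\begin{equation}\label{eq:piinf}
\pi_\infty(v)=\frac{\sum_iq_i(v)\rho_i(v)\mathbf 1_{R_i}+\delta\,\nu(v)}{\ell\sum_iq_i(v)\rho_i(v)+\delta(3J+8)},
\end{equation}
where $\nu(v)$ is a measure of mass $3J+8$ which charges every vertex outside the rings. The functions $q_i$, $\rho_i$ and $\nu$ depend only on the values of $v$ on the rings, and are continuous where these values are positive.
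\end{lemma}

\begin{proof}
The vertices other than the $s_\beta$ and $t_\beta$ induce a forest, in which a non-backtracking path cannot stay. So from any initial state the limiting chain crosses an edge $\{s_\beta,t_\beta\}$. In either direction, such a crossing is part of the excursion described above. Hence the state $(c_\emptyset,t_1)$ is accessible from all states under $P_\infty(v)$, and thus also under $P(v)$.

Successive excursions are i.i.d. Each has $3(J+1)+1+4$ steps outside its laps, and each lap of $R_i$ visits every vertex of $R_i$ once. Let $\nu(v)(x)$ be the mean number of visits to $x$ in the steps outside the laps. Then \eqref{eq:piinf} is the mean occupation measure of an excursion divided by its mean length. The last assertion follows from the description of the excursion.
\end{proof}

\subsection{Choice of the parameters}\label{sec:param}

Set $\Pi(u)=u+F(u)$. This is a Lipschitz map from $\Delta_d$ to itself.

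\begin{lemma}\label{lem:param}
Let $\eta\in(0,1)$ and $u^\circ\in\Delta_d$. The parameters can be chosen so that there are a compact convex set $\mck\subset\mathring\Delta_\Vset$ and a point $v^\circ\in\mck$ with $\pi(\mck)\subset\mathring\mck$, $\|\overline{v^\circ}-u^\circ\|\le2\eta$ and
\begin{equation}\label{eq:approx}
\|\overline{\pi(v)}-\Pi(\bar v)\|\le2\eta\qquad\text{for all }v\in\mck.
\end{equation}
\end{lemma}

\begin{proof}
Set $\gamma=\eta/(2d)$ and $\sigma(u)=(1-d\gamma)u+(\gamma,\dots,\gamma)$, so that $\|\sigma(u)-u\|\le\eta$. Set $\tilde\Pi=\sigma\circ\Pi$ and $\Delta'=\{u\in\Delta_d:\min_iu_i\ge\gamma/2\}$. For $u\in\Delta_d$, let $\iota(u)=\ell^{-1}\sum_iu_i\mathbf 1_{R_i}\in\Delta_\Vset$.

\smallskip\noindent\textbf{Choice of $J$ and of the $b_\omega$.} The map $p$ defined by $p_i(u)=u_i^\alpha/\sum_ju_j^\alpha$ is a homeomorphism of $\Delta_d$. Let $p_{\min}>0$ be the minimum of its coordinates on $\Delta'$. For $\xi\in\Delta_d$, set
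\[
f_i(\xi)=\frac{\tilde\Pi_i(p^{-1}(\xi))}{\max(\xi_i,p_{\min})}.
\]
These functions are continuous and positive, and $f_i(p(u))\,p_i(u)=\tilde\Pi_i(u)$ on $\Delta'$. For $|\omega|=J$, let $\hat\omega\in\Delta_d$ be the vector of letter frequencies of $\omega$, and set $b_{\omega i}=f_i(\hat\omega)$. Then for $u\in\Delta'$,
\[
q_i(\iota(u))=\Esp\left[\frac{f_i(\hat\omega)\,p_i(u)}{\sum_jf_j(\hat\omega)\,p_j(u)}\right],
\]
where $\omega$ has $J$ independent letters of law $p(u)$. By Chebyshev's inequality and uniform continuity, this tends to $\tilde\Pi_i(u)$ as $J\to\infty$, uniformly on $\Delta'$. Fix $J$ such that $\|q(\iota(u))-\tilde\Pi(u)\|\le\gamma/4$ on $\Delta'$. The graph is now fixed.

\smallskip\noindent\textbf{Choice of $\delta$.} Set $\Psi_i=q_i\rho_i/\sum_jq_j\rho_j$, so that $\Psi\circ\iota=q\circ\iota$. For $0<\kappa\le\gamma/(4\ell)$, let $\mck'$ be the set of $v\in\Delta_\Vset$ at distance at most $\kappa$ from $\iota(\Delta')$. It is compact and convex, and its elements are bounded away from $0$ on the rings. By Lemma~\ref{lem:limit}, $\Psi$ and $\pi_\infty$ extend continuously to $\mck'$. By uniform continuity, we can fix $\kappa$ such that
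\[
\|\Psi(v)-\tilde\Pi(\bar v)\|\le\gamma/2\qquad\text{on }\mck'.
\]
The coordinates of $\tilde\Pi$ are at least $\gamma$, so $\Psi(\mck')\subset\Delta'$. Using \eqref{eq:piinf}, fix $\delta$ such that
\[
\|\pi_\infty(v)-\iota(\Psi(v))\|\le\kappa/2\qquad\text{on }\mck'.
\]

\smallskip\noindent\textbf{Choice of $K$.} Let $v^\circ=(1-\kappa/2)\,\iota(\sigma(u^\circ))+(\kappa/2)\mu$, where $\mu$ is uniform on $\Vset$. Then $v^\circ\in\mck'$ and $\|\overline{v^\circ}-u^\circ\|\le\kappa+\eta\le2\eta$. The coordinates of $\pi_\infty$ are continuous and positive on $\mck'$. Choose $\lambda>0$ smaller than their minimum and than all coordinates of $v^\circ$, and set
\[
\mck=\{v\in\mck':\ v(x)\ge\lambda\text{ for all }x\in\Vset\}.
\]
Then $\pi_\infty(\mck)$ is a compact subset of $\mathring\mck$. As $K\to\infty$, $\pi\to\pi_\infty$ uniformly on $\mck$. Fix $K$ such that $\pi(\mck)\subset\mathring\mck$ and $\|\pi-\pi_\infty\|\le\kappa/2$ on $\mck$. The left-hand side of \eqref{eq:approx} is then at most $\kappa+\gamma/2+\eta\le2\eta$.
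\end{proof}

\subsection{Proof of Theorem~\ref{th:univ}}

The field $F$ is bounded and continuous, so by Brouwer's theorem the map $u\mapsto u_*-F(u)$ has a fixed point $u^\circ$. Since $F$ vanishes outside $\Delta_d$, we have $u^\circ\in\Delta_d$, and $\Pi(u^\circ)=u_*$. Let $\Lambda$ be a Lipschitz constant of $\Pi$, and choose $\eta\in(0,1)$ such that $(3+2\Lambda)\eta\le\varepsilon$ and $3\eta e^{\Lambda T}\le\varepsilon$. Apply Lemma~\ref{lem:param}, then Lemma~\ref{lem:convex}, and work on the event of positive probability given by the latter.

Property (1) holds because $v_n\in\mck$ for $n\ge n_0$. Next,
\[
\|u_{n_0}-u_*\|\le\eta+\|\overline{\pi(v^\circ)}-\Pi(u^\circ)\|\le(3+2\Lambda)\eta\le\varepsilon.
\]
Let $n_0\le n\le m\le Tn$. By \eqref{eq:sa} and \eqref{eq:approx},
\[
\Big\|mu_m-nu_n-\sum_{k=n}^{m-1}\Pi(u_k)\Big\|\le2\eta m+2m^{2/3}+2N.
\]
The curve $U_t=\Phi_{\log(t/n)}(u_n)$ stays in $\Delta_d$ and satisfies $\frac{d}{dt}(tU_t)=\Pi(U_t)$. Its speed is $O(1/t)$, so $mU_m-nu_n-\sum_{k=n}^{m-1}\Pi(U_k)$ is bounded by a constant depending only on $F$ and $T$. For $n_0$ large, we obtain
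\[
\|u_m-U_m\|\le3\eta+\frac\Lambda n\sum_{k=n}^{m-1}\|u_k-U_k\|.
\]
Gronwall's lemma gives $\|u_m-U_m\|\le3\eta e^{\Lambda T}\le\varepsilon$.\qed

\subsection{Proof of Corollary~\ref{cor:univ}}

For the first assertion, take $F=0$ and $d$ arbitrary. By property (1), the whole of $\Vset$ is a trap, and $G$ has the complete graph on $d$ vertices as a minor.

For the second, take $d=3$ and use polar coordinates $(\varrho,\phi)$ around the center of $\Delta_3$. Let $\mathcal C=\{\varrho=R\}$ be a circle in the interior of $\Delta_3$. For a small $c>0$, there is an admissible field $F$ given by $\dot\varrho=c(R-\varrho)$ and $\dot\phi=c$ on an annulus $\mathcal A=\{|\varrho-R|\le h\}$, with $0<h<R/2$. Take an integer $T\ge e^{2\pi/c}$. In time $\log T$, an orbit starting in $\mathcal A$ makes a full turn and its distance to $\mathcal C$ is at least halved.

Apply Theorem~\ref{th:univ} with $u_*\in\mathcal C$ and $\varepsilon=h/2$. On the event given there, induction shows that $u_{n_0T^j}\in\mathcal A$ for all $j\ge0$. Between times $n_0T^j$ and $n_0T^{j+1}$, the sequence $u_n$ follows, within distance $h/2$, a curve that makes a full turn in $\mathcal A$. Hence $u_n$ does not converge, and neither does $v_n$.\qed

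\end{document}
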